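\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theor}{Theorem}
\newtheorem{lemma}[theor]{Lemma}
\newcommand{\Z}{\mathbb{Z}}

\title{Short proofs of invasion in the biased naming game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the biased naming game, two words compete on a graph, and a parameter $\phi$ measures the advantage of the new word over the established one. Lanchier studied whether a single bilingual individual can convert the whole population. We give short proofs of his four theorems. On $\Z$, one supermartingale shows that invasion is possible for $\phi > c \approx 1.053$, without any coupling or auxiliary process. On $\Z^d$, a weighted count replaces the comparison with percolation and gives invasion for all $\phi > 3$. We also recover the threshold $\phi = 3$ on complete graphs and correct, for large $\phi$, the lower bound on finite graphs.
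\end{abstract}

\section{Introduction}

In the naming game, which goes back to Steels \cite{steels}, a population agrees on a name for an object by talking in pairs. Each individual keeps a list of words, and a speaker pronounces a word from her list. If the hearer knows this word, both of them discard all their other words. If not, the hearer adds it to her list. Much of the literature is numerical or heuristic; see \cite{bdbl} for lattices and \cite{cfl} for a survey. Rigorous results were obtained by Foxall \cite{foxall}, on the time to consensus on complete graphs, and by Lanchier \cite{lanchier}, who introduced a biased version with two words and asked when a new word can replace an established one. This article gives shorter proofs of the four theorems of \cite{lanchier}. Nothing is assumed beyond standard facts about Markov chains and martingales.

Let $G = (V,E)$ be a connected graph with bounded degrees and at least two vertices. An individual is in state $0$ if she only knows word $B$, in state $1$ if she is bilingual, and in state $2$ if she only knows word $A$. The words have fitnesses $\phi_A$ and $\phi_B$, a bilingual individual has the average of the two, and $\phi := \phi_A/\phi_B$. Conversations take place at rate one along each edge. First the speaker, then her word, is chosen with probability proportional to fitness. Hence, if the two states add up to $s$, word $A$ is pronounced with probability
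\[
 \pi_s := \frac{s\phi}{s\phi + 4 - s},
\]
which increases with $s$. Up to exchanging the two endpoints, the transitions are
\begin{equation}\label{eq:rules}
\begin{array}{cccc}
 \text{states} & \text{probability of } A & \text{after } A & \text{after } B \\ \hline
 10 & \pi_1 = \phi/(\phi+3)    & 11 & 00 \\
 20 & \pi_2 = \phi/(\phi+1)    & 21 & 10 \\
 11 & \pi_2 = \phi/(\phi+1)    & 22 & 00 \\
 21 & \pi_3 = 3\phi/(3\phi+1)  & 22 & 11
\end{array}
\end{equation}
We call these edges \emph{active}. Conversations along the edges $00$ and $22$ have no effect.

\medskip\noindent{\bf Mean-field model.}
In a well-mixed population, it is shown in \cite{lanchier} that word $A$ invades when $\phi > 3$ and that consensus on $B$ is locally stable when $\phi < 3$. We do not use this, but the value $3$ will appear for the same reason: $\phi > 3$ means $\pi_1 > 1/2$, so that $A$ is favored on every active edge.

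\medskip\noindent{\bf Spatial stochastic model.}
Write $\eta_t(y)$ for the state of $y$ at time $t$. Let $P_x$ be the law of the process started with $x$ in state $1$ and every other vertex in state $0$. The probability of invasion is
\[
 p_A := \inf_{x \in V} P_x \Big( \lim_{t \to \infty} \eta_t(y) = 2 \ \text{ for all } y \in V \Big).
\]
The first two results concern finite graphs.

\begin{theor}\label{th:finite}
If $G$ is finite, then
\[
 p_A \geq 1 - \frac{3}{\phi} \quad \text{for } 3 < \phi \leq 9,
 \qquad
 p_A \geq 1 - \frac{4}{\phi+3} \quad \text{for } \phi \geq 9.
\]
\end{theor}

The arXiv version of \cite{lanchier}, to which all our comments refer, states the first bound for every $\phi > 3$. Its supermartingale, which we reuse, only works for $\phi \leq 9$, and the statement itself fails for large $\phi$. Indeed, when $G$ is a single edge, $p_A = \pi_1 \pi_2$, and at $\phi = 10$ this is $100/143 < 7/10$. The same example shows that the constant $4$ in the second bound cannot be lowered.

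\begin{theor}\label{th:complete}
If $G$ is the complete graph on $N$ vertices and $\phi \leq 3$, then $p_A \to 0$ as $N \to \infty$.
\end{theor}

This is proved in \cite{lanchier} for $\phi < 3$. We use the same idea, that two bilingual individuals are unlikely ever to meet, but need no estimate on the random walk involved. In one dimension, a much smaller advantage is enough.

\begin{theor}\label{th:1D}
If $G = \Z$, then $p_A > 0$ for all $\phi > c$, where
\[
 c := \frac{23 + \sqrt{6097}}{96} \approx 1.053
\]
is the positive root of $48c^2 - 23c - 29 = 0$.
\end{theor}

The proof in \cite{lanchier} couples the game with a truncated process whose interface has three possible shapes. It then computes the equilibrium of the shape, estimates the sign of the resulting speed, and joins two interfaces by a second coupling. We borrow the three shapes and the idea of replacing a certain rate by $1/2$, which is why our constant is the same. However, we work with the game itself. We add to the position of the front a correction that makes its drift positive whatever lies ahead, and a single supermartingale then controls both fronts. Corrected edge positions are a known tool for the contact process and its relatives; see Ziezold and Grillenberger \cite{zg} and Sudbury \cite{sudbury}.

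\begin{theor}\label{th:lattice}
If $G = \Z^d$ and $\phi > 3$, then
\[
 p_A \geq \frac12 \left( \frac{\phi-3}{\phi+3} \right)^d > 0.
\]
\end{theor}

In \cite{lanchier}, positivity of $p_A$ is obtained for sufficiently large $\phi$ from a block construction and estimates on dry paths in oriented percolation. It is remarked there that counting individuals gives a weak form of survival for $\phi > 3$, but not the disappearance of word $B$. We show that the count does give this once it is weighted. Exponentially decaying weights were used by Durrett and Steif \cite{ds} to prove fixation of threshold voter systems. The conjecture of \cite{lanchier} that invasion is possible on lattices for all $\phi > 1$ is not addressed here.

\section{Preliminary results}

All configurations below have finitely many nonzero vertices. The jump rate is at most a constant times their number, and a jump increases this number by at most one. Thus $(\eta_t)$ is a nonexplosive Markov chain on a countable set.

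Let $\eta^{e,A}$ and $\eta^{e,B}$ be the configurations obtained from $\eta$ when $A$ or $B$ is pronounced along $e$, both being equal to $\eta$ if $e$ is not active. With $\eta(e)$ the sum of the states at the endpoints of $e$, the generator is
\[
 Lf(\eta) = \sum_{e \in E} \Big[ \pi_{\eta(e)} \, f(\eta^{e,A}) + (1 - \pi_{\eta(e)}) \, f(\eta^{e,B}) - f(\eta) \Big].
\]
We use Dynkin's formula: if $f$ and $Lf$ are bounded and $\delta \geq 0$, then
\[
 e^{\delta t} f(\eta_t) - \int_0^t e^{\delta s} (Lf + \delta f)(\eta_s) \, ds
\]
is a martingale. The next lemma, in which configurations are ordered vertex by vertex, is an infinitesimal form of the attractiveness observed in \cite{lanchier}. It is only needed in one dimension.

\begin{lemma}\label{lem:monotone}
If $f$ is nonincreasing, $\xi \leq \eta$ and $f(\xi) = f(\eta)$, then $Lf(\eta) \leq Lf(\xi)$.
\end{lemma}

\begin{proof}
Word $A$ sends the pairs $00 \leq 10 \leq 20$ to $00 \leq 11 \leq 21$, does the same for their mirror images, and sends every pair without a $0$ to $22$. So $\eta \mapsto \eta^{e,A}$ preserves the order, and by symmetry so does $\eta \mapsto \eta^{e,B}$. Also $\eta^{e,B} \leq \eta^{e,A}$ and $\pi_{\xi(e)} \leq \pi_{\eta(e)}$. The term of $e$ in $Lf(\eta)$ can therefore only increase if we first replace $\pi_{\eta(e)}$ by $\pi_{\xi(e)}$ and then replace $\eta$ by $\xi$ in the arguments of $f$.
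\end{proof}

\section{The naming game on finite graphs}

Both proofs in this section compare the sum of the states, $S_t := \sum_x \eta_t(x)$, with a random walk started at $S_0 = 1$.

\begin{proof}[Proof of Theorem \ref{th:finite}]
A conversation along an edge $11$ changes $S_t$ by $\pm 2$, upward with probability $\pi_2$. Along any other active edge, it changes $S_t$ by $\pm 1$, upward with probability at least $\pi_1$. Hence $g(S_t)$ is a supermartingale whenever $g : \Z \to (0,\infty)$ is nonincreasing and
\begin{equation}\label{eq:g}
 \phi \, g(n+1) + 3 g(n-1) \leq (\phi+3) \, g(n),
 \qquad
 \phi \, g(n+2) + g(n-2) \leq (\phi+1) \, g(n).
\end{equation}
As long as there is an active edge, $S_t$ can increase, so the finite chain is eventually absorbed in $\eta \equiv 0$ or $\eta \equiv 2$. If $g(0) = 1$, it follows that $1 - p_A \leq g(1)$.

For $3 < \phi \leq 9$, take $g(n) = (3/\phi)^n$. The first condition in \eqref{eq:g} is an equality, and the second reduces to $(\phi - 9)(\phi^2 - 9) \leq 0$.

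For $\phi \geq 9$, take $g(2m) = \phi^{-m}$ and $g(2m+1) = 4\phi^{-m}/(\phi+3)$. The second condition is an equality, and so is the first for odd $n$. For even $n$, the first reduces to $(\phi-1)(\phi-9) \geq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:complete}]
Call a jump along an edge $11$ a collision. Before the first collision no vertex is in state $2$. If $k \geq 1$ vertices are then in state $1$, the next jump is a collision with probability
\[
 \frac{k(k-1)/2}{k(k-1)/2 + k(N-k)} = \frac{k-1}{2N-k-1} \leq \frac{k}{N}.
\]
Given that it is not a collision, $k$ increases by one with probability $\pi_1 \leq 1/2$ and decreases by one otherwise. Let $T$ be the number of steps this random walk takes to go from $1$ to $0$. It is almost surely finite and its law does not depend on $N$. For any $m$, invasion requires either $T > m$ or a collision among the first $m$ jumps, before each of which $k \leq m$. Therefore
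\[
 p_A \leq P(T > m) + m^2/N.
\]
Let $N \to \infty$ and then $m \to \infty$.
\end{proof}

\section{The naming game in one dimension}

We now prove Theorem \ref{th:1D}, so we fix $\phi > c$. Let $X = X(\eta) \geq 0$ be the number of consecutive vertices in state $2$ starting from vertex $1$ and going right. Define the corrected front
\[
 F(\eta) :=
 \begin{cases}
  X     & \text{if } \eta(X+1) = 0 \quad \text{(type 0)}, \\
  X + a & \text{if } \eta(X+1) = 1 \text{ and } \eta(X+2) = 0 \quad \text{(type 1)}, \\
  X + b & \text{if } \eta(X+1) = 1 \text{ and } \eta(X+2) \geq 1 \quad \text{(type 2)},
 \end{cases}
\]
where
\[
 a := \frac{1}{c+1} \approx 0.487
 \qquad \text{and} \qquad
 b := 4a - 2\,\frac{3c-1}{3c+1} \approx 0.910.
\]
Since $0 < a < b < 1$, the function $F$ is nondecreasing in $\eta$, and $X \leq F \leq X+1$.

\begin{lemma}\label{lem:front}
There are $\theta, \delta > 0$ such that $f := e^{-\theta F}$ satisfies $Lf(\eta) \leq -\delta f(\eta)$ whenever $\eta(0) = \eta(1) = 2$.
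\end{lemma}

\begin{proof}
Suppose that $\eta$ has type $k$. The smallest configuration that has type $k$ and agrees with $\eta$ up to vertex $X$ continues with $k$ ones followed by zeros. It has the same value of $F$, so by Lemma \ref{lem:monotone} we may assume that $\eta$ is this configuration. The table lists all the jumps that can affect $F$. It shows the states of $X, \ldots, X+3$ and the increment $\Delta$ of $F$.
\[
\begin{array}{cccc|cc|cc}
 k & \text{states} & \text{edge} & \text{probability of } A & \text{after } A & \Delta & \text{after } B & \Delta \\ \hline
 0 & 2000 & 20 & \pi_2 & 2100 & a     & 1000 & a-1   \\ \hline
 1 & 2100 & 21 & \pi_3 & 2200 & 1-a   & 1100 & b-a-1 \\
   &      & 10 & \pi_1 & 2110 & b-a   & 2000 & -a    \\ \hline
 2 & 2110 & 21 & \pi_3 & 2210 & 1+a-b & 1110 & -1    \\
   &      & 11 & \pi_2 & 2220 & 2-b   & 2000 & -b    \\
   &      & 10 & \pi_1 & 2111 & 0     & 2100 & a-b
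\end{array}
\]
Let $d_k$ be the drift of $F$, that is, the sum of the increments weighted by their probabilities. Since $\rho := \pi_3 - \pi_1 = 8\phi/(3\phi^2 + 10\phi + 3) \leq 1/2$, we have
\begin{alignat*}{2}
 d_0 &= \pi_2 - 1 + a &&=: \ell_0, \\
 d_1 &= 2\pi_3 - 1 - 2a + (1-\rho)\,b &&\geq 2\pi_3 - 1 - 2a + b/2 =: \ell_1, \\
 d_2 &= 2\pi_3 - 1 + 2\pi_2 - b - (1+\rho)(b-a) \ &&\geq 2\pi_3 - 1 + 2\pi_2 + 3a/2 - 5b/2 =: \ell_2.
\end{alignat*}
The constants $a$ and $b$ were chosen to make $\ell_0$ and $\ell_1$ vanish at $\phi = c$. Then $\ell_2$ vanishes there too, because
\[
 17\ell_0 + 10\ell_1 + 2\ell_2 = 21\pi_2 + 24\pi_3 - 29 = \frac{48\phi^2 - 23\phi - 29}{(\phi+1)(3\phi+1)}.
\]
Each $\ell_k$ is strictly increasing in $\phi$, so the three drifts are positive for $\phi > c$.

Finally, $Lf(\eta)/f(\eta)$ is the corresponding weighted sum of the terms $e^{-\theta\Delta} - 1$. It depends only on $k$ and $\theta$, and equals $-\theta d_k + O(\theta^2)$. For small $\theta > 0$, it is negative for each of the three values of $k$.
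\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1D}]
Fix $n$ with $2e^{-\theta(n-1)} < 1$. From a single bilingual individual at the origin, finitely many conversations in which $A$ is pronounced lead to the configuration equal to $2$ on $[-n,n]$ and to $0$ elsewhere. By the Markov property, we may start from this configuration.

Let $\tau$ be the first time that vertex $1$ or vertex $-1$ leaves state $2$. Until then the origin also stays in state $2$. Let $\bar\eta(x) := \eta(-x)$ denote the reflected configuration. The function $Lf$ is bounded, since at most four active edges can affect $F$. By Lemma \ref{lem:front}, reflection symmetry and Dynkin's formula,
\[
 M_t := e^{\delta (t \wedge \tau)} \big( f(\eta_{t \wedge \tau}) + f(\bar\eta_{t \wedge \tau}) \big)
\]
is a nonnegative supermartingale with $M_0 = 2e^{-\theta n}$.

If $\tau < \infty$, one of the two fronts has $X = 0$ at time $\tau$, so $M_\tau \geq e^{-\theta}$. The maximal inequality gives $P(\tau < \infty) \leq 2e^{-\theta(n-1)} < 1$. Moreover $\sup_t M_t < \infty$ almost surely. On the event $\tau = \infty$, this forces $F(\eta_t) \to \infty$ and $F(\bar\eta_t) \to \infty$, so every vertex ends up in state $2$.
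\end{proof}

\section{The naming game in higher dimensions}

To prove Theorem \ref{th:lattice}, we give the vertices summable weights. The weighted sum of the states is then bounded, and its positive drift forces the process to settle down.

\begin{proof}[Proof of Theorem \ref{th:lattice}]
Place the bilingual individual at the origin, fix $\lambda \in (3/\phi, 1)$, and set
\[
 w(x) := \lambda^{\|x\|_1}, \qquad
 W(\eta) := \sum_x w(x) \, \eta(x), \qquad
 K := \sum_x w(x) = \left( \frac{1+\lambda}{1-\lambda} \right)^d .
\]
Then $0 \leq W \leq 2K$, and $LW$ is bounded as well.

Along an active edge $e = \{x,y\}$, word $A$ raises $W$ by some amount $u$ and word $B$ lowers it by some amount $v$. By \eqref{eq:rules}, either $u = v = w(x) + w(y)$, or both $u$ and $v$ belong to $\{w(x), w(y)\}$. In both cases $u \geq \lambda v$, so the contribution of $e$ to $LW$ is at least
\[
 \pi_1 u - (1 - \pi_1)\, v \ \geq \ \frac{\lambda\phi - 3}{\phi+3} \, \min\{w(x), w(y)\} \ =: \ \epsilon_e \ > \ 0.
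\]
Dynkin's formula now gives, for all $t$,
\begin{equation}\label{eq:W}
 2K \ \geq \ E\,W(\eta_t) \ \geq \ 1 + \sum_{e} \epsilon_e \, E \int_0^t \mathbf{1}\{ e \text{ is active at time } s \} \, ds.
\end{equation}
So the expected total time during which a given edge is active is finite. This expectation is also the expected number of jumps along the edge. Almost surely, then, each vertex changes state finitely many times, and the limiting configuration has no active edge. Since $\Z^d$ is connected, the limit is identically $0$ or identically $2$. By dominated convergence and \eqref{eq:W},
\[
 2K p_A = \lim_{t \to \infty} E\,W(\eta_t) \geq 1.
\]
Letting $\lambda$ decrease to $3/\phi$ gives the stated bound.
\end{proof}

\end{document}
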